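\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathbb{G}_\alpha}
\newcommand{\K}{\mathbb{K}_\alpha}
\newcommand{\X}{\mathbb{X}_\alpha}
\newcommand{\Da}{(-\Delta)^\alpha}
\newcommand{\De}{(-\Delta)^\alpha_\varepsilon}
\newcommand{\norm}[1]{\|#1\|}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\Large\bf Existence and uniqueness for fractional absorption\\[1mm]
equations with measures on the boundary:\\[2mm]
a proof by contraction}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We consider the problem
$$
\Da u+g(u)=k\frac{\partial^\alpha\nu}{\partial\vec n^\alpha}\quad{\rm in}\ \ \bar\Omega,
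\qquad u=0\quad{\rm in}\ \ \bar\Omega^c,
$$
where $\alpha\in(0,1)$, $k>0$, $\Omega\subset\R^N$ is a bounded $C^2$ open set, $N\ge2$, and $\nu$ is a bounded Radon measure on $\partial\Omega$. Chen and Hajaiej showed that it has exactly one weak solution if $g$ is continuous and nondecreasing, $g(0)\ge0$, and
$$\int_1^\infty[g(s)-g(-s)]s^{-1-\frac{N+\alpha}{N-\alpha}}\,ds<+\infty.$$
We give a short proof of their theorem, including monotonicity in $\nu$, pointwise bounds and regularity. The nonlinear part uses only Banach's contraction principle and dominated convergence, and a single estimate yields both existence and uniqueness. No compactness argument, Kato inequality or approximation of $\nu$ is needed. We also correct the lower bound of the original statement in the case $g(0)>0$.
\end{abstract}

\section{Introduction}

\subsection{Motivation}

The subject goes back to Gmira and V\'eron \cite{GV}, who solved
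$$
-\Delta u+g(u)=0\quad{\rm in}\ \ \Omega,\qquad u=\nu\quad{\rm on}\ \ \partial\Omega
$$
for every bounded measure $\nu$ when $g$ is continuous, nondecreasing and subject to an integral condition with exponent $\frac{N+1}{N-1}$. Now replace $-\Delta$ by
$$
\Da u(x)=\lim_{\varepsilon\to0^+}\De u(x),\qquad
\De u(x)=\int_{|y-x|>\varepsilon}\frac{u(x)-u(y)}{|x-y|^{N+2\alpha}}\,dy .
$$
This operator does not see the values of $u$ on $\partial\Omega$. Chen and Hajaiej \cite{CH} (see also \cite{CAHM}) therefore let $\nu$ act on the normal derivative of order $\alpha$ of the test functions, and obtained the analogue of the Gmira--V\'eron theorem with exponent $\frac{N+\alpha}{N-\alpha}$. They move $\nu$ to surfaces inside $\Omega$, truncate $g$, and apply the theory of interior measures of Chen and V\'eron \cite{CV}. The two approximations are then removed by compactness, two Marcinkiewicz estimates and Vitali's theorem. Uniqueness comes from Kato's inequality.

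Related problems have been treated by other methods. Abatangelo \cite{Ab} developed a linear theory with boundary measures and studied semilinear equations with continuous boundary data. For $\alpha>\frac12$, Nguyen and V\'eron \cite{NV} proved a version of the theorem that also allows an interior measure, using a boundary trace, Kato's inequality and approximation of the data. Bogdan, Jarohs and Kania \cite{BJK} and Bio\v ci\'c, Vondra\v cek and Wagner \cite{BVW} work with an integral equation, allow more general sets and nonlinearities, and obtain solutions from Schauder's theorem. The abstract approaches of Huynh and Nguyen \cite{HN} and of Klimsiak \cite{Kl} rest on compactness together with an inequality of Kato type. For monotone nonlinearities and interior measures that do not charge sets of zero capacity, Klimsiak and Rozkosz \cite{KR} use backward stochastic equations.

The aim of this note is to show that the theorem of \cite{CH} needs none of this nonlinear machinery. We return to a device of Brezis and Strauss \cite{BS} for $L^1$ data: after $g$ is replaced by its Yosida approximation, the resolvent turns the equation into a fixed point problem for a contraction. In a suitable weighted space, the boundary measure only adds a fixed term to this contraction, and that term is nonnegative when $\nu$ is. The usual error bound for a contraction then holds with a constant independent of the approximation. It shows that the approximate solutions form a Cauchy sequence, and also that every solution is their limit.

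\subsection{Statement of the problem and main result}

Throughout, $\alpha\in(0,1)$, $N\ge2$, $\Omega\subset\R^N$ is a bounded open set of class $C^2$, $\rho(x)={\rm dist}(x,\Omega^c)$, and $\vec n_z$ is the inward unit normal at $z\in\partial\Omega$. Functions on $\Omega$ are extended by zero. For $k>0$ and a bounded signed Radon measure $\nu=\nu_+-\nu_-$ on $\partial\Omega$, we study
\begin{equation}\label{P}
\begin{aligned}
\Da u+g(u)&=k\frac{\partial^\alpha\nu}{\partial\vec n^\alpha}&&{\rm in}\ \ \bar\Omega,\\
u&=0&&{\rm in}\ \ \bar\Omega^c.
\end{aligned}
\end{equation}
As in \cite{CV,CH}, the test space $\X$ consists of all $\xi\in C(\R^N)$ with support in $\bar\Omega$ such that $\Da\xi$ exists at every point of $\Omega$ and is bounded there, and such that for all small $\varepsilon$ the functions $|\De\xi|$ have a common majorant in $L^1(\Omega,\rho^\alpha dx)$. We put
$$\frac{\partial^\alpha\xi}{\partial\vec n^\alpha}(z)=\lim_{t\to0^+}t^{-\alpha}\xi(z+t\vec n_z),\qquad z\in\partial\Omega.$$

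\begin{definition}\label{def}
A weak solution of (\ref{P}) is a function $u\in L^1(\Omega)$ with $g(u)\in L^1(\Omega,\rho^\alpha dx)$ for which
\begin{equation}\label{weak}
\int_\Omega[u\Da\xi+g(u)\xi]\,dx=k\int_{\partial\Omega}\frac{\partial^\alpha\xi}{\partial\vec n^\alpha}\,d\nu,\qquad\forall\xi\in\X.
\end{equation}
\end{definition}

Let $G_\alpha$ be the Green kernel of $\Da$ in $\Omega$, let $\G[f]=\int_\Omega G_\alpha(\cdot,y)f(y)\,dy$, and set
\begin{equation}\label{Kdef}
\K[\nu](x)=\lim_{t\to0^+}\int_{\partial\Omega}t^{-\alpha}G_\alpha(x,z+t\vec n_z)\,d\nu(z).
\end{equation}
This is the function denoted by $\G[\frac{\partial^\alpha\nu}{\partial\vec n^\alpha}]$ in \cite{CH}. The following is Theorem 1.1 of that paper, with the correction explained below.

\begin{theorem}\label{main}
Let $g:\R\to\R$ be continuous and nondecreasing, with $g(0)\ge0$ and
\begin{equation}\label{sub}
\int_1^\infty[g(s)-g(-s)]s^{-1-\frac{N+\alpha}{N-\alpha}}\,ds<+\infty.
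\end{equation}
Then, for every $k>0$ and every bounded Radon measure $\nu$ on $\partial\Omega$:

$(i)$ problem (\ref{P}) has exactly one weak solution $u_\nu$;

$(ii)$ $\nu\le\nu'$ implies $u_\nu\le u_{\nu'}$, and
\begin{equation}\label{bounds}
-k\K[\nu_-]-g(0)\G[1]\le u_\nu\le k\K[\nu_+]\quad\mbox{everywhere in }\Omega;
\end{equation}

$(iii)$ if $g$ is also locally $C^\beta$ for some $\beta>0$, then $u_\nu$ is a classical solution of
$$\Da u+g(u)=0\quad{\rm in}\ \ \Omega,\qquad u=0\quad{\rm in}\ \ \Omega^c\setminus{\rm supp}(\nu);$$
in particular, $u_\nu$ is continuous at each point of $\partial\Omega\setminus{\rm supp}(\nu)$.
\end{theorem}

\noindent Two comments on the statement are in order.

$(a)$ In \cite{CH} the lower bound appears without the term $-g(0)\G[1]$. The two statements are identical when $g(0)=0$. When $g(0)>0$ the term cannot be omitted: for $\nu=0$ the bounds would force $u_\nu=0$, which is not a solution. The lower bound in (\ref{bounds}) is attained when $g$ is constant and $\nu\le0$.

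$(b)$ The further theorems of \cite{CH}, on Dirac masses, the critical power and source terms, are not considered here.

\medskip
Section 2 lists the linear facts that we quote and rewrites (\ref{P}) as an integral equation. Section 3 solves that equation and proves Theorem \ref{main}. The letter $c$ denotes positive constants that may change from line to line.

\section{Measures concentrated on the boundary}

We quote three standard facts about the linear operator. They are unaffected by the usual normalizing constant of $\Da$, which we have omitted.

\medskip
\noindent{\bf (F1) Green kernel.} One has $G_\alpha=\int_0^\infty p_t\,dt$, where the Dirichlet heat kernel $p_t(x,y)$ is positive and symmetric on $\Omega\times\Omega$ and satisfies $p_{t+s}(x,y)=\int_\Omega p_t(x,w)p_s(w,y)\,dw$. Moreover (\cite{CS,Ku}; see \cite{CKS} for open sets),
\begin{equation}\label{green}
G_\alpha(x,y)\le\frac{c}{|x-y|^{N-2\alpha}}\min\Big\{1,\frac{\rho^\alpha(x)}{|x-y|^\alpha}\Big\}\min\Big\{1,\frac{\rho^\alpha(y)}{|x-y|^\alpha}\Big\}.
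\end{equation}
For $f\in L^\infty(\Omega)$, the function $\G[f]$ is continuous in $\R^N$ and solves $\Da\G[f]=f$ in $\mathcal D'(\Omega)$; see \cite[Proposition 1.1]{RS}.

\medskip
\noindent{\bf (F2) Boundary kernel.} For $x\in\Omega$ and $z\in\partial\Omega$, the limit
$$K_\alpha(x,z)=\lim_{\Omega\ni y\to z}\rho^{-\alpha}(y)G_\alpha(x,y)$$
exists and is continuous in $x$. Up to a factor depending on $z$, it is the Martin kernel; see \cite[Lemma 3.1.3]{Ab} and \cite[Sections 2 and 4]{BVW}.

\medskip
\noindent{\bf (F3) Interior regularity.} Let $0<\gamma<\min\{\alpha,1-\alpha\}$ with $2\alpha+\gamma\ne1$. Suppose that $\Da w=f$ in $\mathcal D'(B_2)$ and that
$$M:=\norm{w}_{L^\infty(B_2)}+\int_{\R^N}|w(y)|(1+|y|)^{-N-2\alpha}\,dy<+\infty.$$
Then
$$
\norm{w}_{C^\gamma(B_{1/2})}\le c\big(M+\norm{f}_{L^\infty(B_2)}\big),\qquad
\norm{w}_{C^{2\alpha+\gamma}(B_{1/2})}\le c\big(M+\norm{f}_{C^\gamma(B_2)}\big).
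$$
If $f\in C^\gamma(B_2)$, the equation holds pointwise in $B_{1/2}$. These are \cite[Corollaries 2.4 and 2.5]{RS}, applied to mollifications of $w$.

\medskip
From (\ref{green}) and $\rho(x)\le|x-z|$ for $z\in\partial\Omega$, we read off
\begin{equation}\label{Kbound}
\G[1](x)\le c\rho^\alpha(x),\qquad
0\le K_\alpha(x,z)\le\frac{c\rho^\alpha(x)}{|x-z|^N}\le\frac{c}{|x-z|^{N-\alpha}}.
\end{equation}
Since $\rho(z+t\vec n_z)=t$ for small $t$, bounded convergence in (\ref{Kdef}) gives $\K[\nu]=\int_{\partial\Omega}K_\alpha(\cdot,z)\,d\nu(z)$. This function is continuous and integrable in $\Omega$.

The next lemma is essentially known (compare \cite{CV}); we include its proof.

\begin{lemma}\label{test}
If $\phi\in C_c^\infty(\Omega)$, then $\G[\phi]\in\X$ and $\Da\G[\phi]=\phi$ in $\Omega$. Conversely, every $\xi\in\X$ equals $\G[\Da\xi]$.
\end{lemma}
{\bf Proof.} Put $\zeta=\G[\phi]$, so that $|\zeta|\le c\rho^\alpha$. Fix $x\in\Omega$, and let $r=\rho(x)/2$ and $w(y)=r^{-\alpha}\zeta(x+ry)$. Then $|w(y)|\le c(2+|y|)^\alpha$ in $\R^N$ and $\Da w=r^\alpha\phi(x+r\,\cdot)$ in $B_2$. By (F3), $\Da\zeta(x)=\phi(x)$, and $|2w(0)-w(y)-w(-y)|$ is at most $c\min\{|y|^{2\alpha+\gamma},|y|^\alpha\}$, with $c$ independent of $x$. Hence
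\begin{equation}\label{trunc}
|\De\zeta(x)|=r^{-\alpha}|(-\Delta)^\alpha_{\varepsilon/r}w(0)|\le c\rho^{-\alpha}(x),\qquad\forall\varepsilon>0,
\end{equation}
and $\zeta\in\X$.

For $\xi\in\X$, Fubini's theorem gives $\int_\Omega\xi\De\zeta\,dx=\int_\Omega\zeta\De\xi\,dx$. Let $\varepsilon\to0^+$. The left integrand is dominated by $c\rho^{-\alpha}\in L^1(\Omega)$, and the right one is dominated by the definition of $\X$. Thus
$$\int_\Omega\xi\phi\,dx=\int_\Omega\G[\phi]\Da\xi\,dx=\int_\Omega\phi\,\G[\Da\xi]\,dx.$$
As $\phi$ is arbitrary, the continuous functions $\xi$ and $\G[\Da\xi]$ coincide. \hfill$\Box$

\begin{proposition}\label{equiv}
Let $u\in L^1(\Omega)$ and $g(u)\in L^1(\Omega,\rho^\alpha dx)$. Then $u$ is a weak solution of (\ref{P}) if and only if
\begin{equation}\label{IE}
u+\G[g(u)]=k\K[\nu]\quad\mbox{a.e. in }\Omega.
\end{equation}
\end{proposition}
{\bf Proof.} Let $\xi\in\X$ and $f=\Da\xi$, so that $\xi=\G[f]$. Let $z\in\partial\Omega$ and $z_t=z+t\vec n_z$. The kernel $t^{-\alpha}G_\alpha(x,z_t)$ tends to $K_\alpha(x,z)$ and is at most $c|x-z_t|^{\alpha-N}$. Its integral over $\Omega\cap B_\delta(z)$ is therefore $O(\delta^\alpha)$ uniformly for $t<\delta$, while dominated convergence applies outside $B_\delta(z)$. Consequently
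$$\frac{\partial^\alpha\xi}{\partial\vec n^\alpha}(z)=\int_\Omega K_\alpha(x,z)f(x)\,dx.$$
By (\ref{Kbound}) and Fubini's theorem, the identity (\ref{weak}) for $\xi$ now reads
$$\int_\Omega\big(u+\G[g(u)]-k\K[\nu]\big)f\,dx=0.$$
By Lemma \ref{test}, every element of $C_c^\infty(\Omega)$ occurs as such an $f$. \hfill$\Box$

\section{Absorption nonlinearity}

In this section we solve (\ref{IE}). Set
$$\eta=\G[1],\qquad\kappa=\frac1{\sup_\Omega\eta},\qquad E=L^1(\Omega,\eta\,dx),\qquad\norm{f}=\int_\Omega|f|\eta\,dx.$$
Since $0<\eta\le c\rho^\alpha$ in $\Omega$, the space $E$ contains $L^1(\Omega,\rho^\alpha dx)$ and $L^1(\Omega)$. By symmetry, $\norm{\G[f]}_{L^1(\Omega)}\le\norm f$, so $\G$ is bounded on $E$.

For integers $n\ge1$, let $R_n$ be the resolvent, that is, the integral operator with the positive symmetric kernel $r_n=\int_0^\infty e^{-nt}p_t\,dt$. Consider the convex cone of supermedian functions
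$$\mathcal S=\{h\in E:\ 0\le nR_nh\le h\ \mbox{ for all }n\}.$$

\begin{lemma}\label{res}
On $E$ we have
$$\norm{R_nf}\le\frac{\norm f}{n+\kappa},\qquad(I-nR_n)\G=R_n.$$
In particular, $I-nR_n$ is injective. The cone $\mathcal S$ contains $\eta$, and it contains $\K[\mu]$ for every bounded measure $\mu\ge0$ on $\partial\Omega$.
\end{lemma}
{\bf Proof.} The semigroup property and Tonelli's theorem give
\begin{equation}\label{resid}
G_\alpha(x,y)=r_n(x,y)+n\int_\Omega r_n(x,w)G_\alpha(w,y)\,dw,
\end{equation}
because the last term equals $\int_0^\infty(1-e^{-nt})p_t(x,y)\,dt$. This proves the operator identity. Integration in $y$ yields
$$\eta=R_n[1+n\eta]\ge(\kappa+n)R_n\eta.$$
Hence $\eta\in\mathcal S$, and $\norm{R_nf}\le\int_\Omega|f|R_n\eta\,dx\le\norm f/(n+\kappa)$. Finally, drop the term $r_n(x,y)$ from (\ref{resid}), divide by $\rho^\alpha(y)$ and let $y\to z\in\partial\Omega$. Fatou's lemma gives $nR_n[K_\alpha(\cdot,z)]\le K_\alpha(\cdot,z)$, which we integrate against $\mu$. \hfill$\Box$

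\medskip
The next proposition contains the whole fixed point argument. The map $T_n$ in its proof is adapted from \cite{BS}. The view of supermedian functions as abstract boundary data also appears in \cite{Kl}.

\begin{proposition}\label{key}
Let $g$ be continuous and nondecreasing with $g(0)=0$. Let $h=h_1-h_2$, where $h_1,h_2\in\mathcal S$ and $F:=g(h_1)-g(-h_2)\in E$. Then there is exactly one $u\in E$ such that $g(u)\in E$ and
\begin{equation}\label{abs}
u+\G[g(u)]=h.
\end{equation}
It satisfies $-h_2\le u\le h_1$. If $h'$ is another datum of this kind, with solution $u'$, and $h'-h\in\mathcal S$, then $u\le u'$.
\end{proposition}
{\bf Proof.} Let $J_n:\R\to\R$ be the inverse of $s\mapsto s+g(s)/n$, and let $g_n=g\circ J_n$. Then
$$s=J_n(s)+g_n(s)/n.$$
Both summands are nondecreasing and vanish at $0$, so both are $1$-Lipschitz. It follows that $J_n(s)$ lies between $0$ and $s$, and that $g_n(s)$ lies between $0$ and $g(s)$. Also $|s-J_n(s)|\le|g(s)|/n$, so $g_n\to g$ uniformly on bounded sets.

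\smallskip
{\it Step 1. The contraction.} Define
$$T_nv=nR_n[J_n(v)]+(I-nR_n)h,\qquad v\in E.$$
This map preserves order, and by Lemma \ref{res} it is a contraction of $E$ with ratio $\frac n{n+\kappa}$. Let $u_n$ be its fixed point. Since $h_1,h_2\in\mathcal S$,
$$T_nh_1\le h_1-(I-nR_n)h_2\le h_1,\qquad T_n(-h_2)\ge-h_2+(I-nR_n)h_1\ge-h_2.$$
So $T_n$ maps the closed set $\{v\in E:-h_2\le v\le h_1\}$ into itself, and
\begin{equation}\label{order}
-h_2\le u_n\le h_1.
\end{equation}

\smallskip
{\it Step 2. The error estimate.} For $v,f\in E$, Lemma \ref{res} and the relation $nv=nJ_n(v)+g_n(v)$ give
\begin{equation}\label{ident}
(I-nR_n)(v+\G[f]-h)=v-T_nv+R_n[f-g_n(v)].
\end{equation}
Taking $v=u_n$ and $f=g_n(u_n)$, we obtain from injectivity that
\begin{equation}\label{approx}
u_n+\G[g_n(u_n)]=h.
\end{equation}
Next, let $v,f\in E$ be any pair with $v+\G[f]=h$. By (\ref{ident}), $v-u_n=T_nv-T_nu_n+R_n[g_n(v)-f]$, so
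$$\norm{v-u_n}\le\frac n{n+\kappa}\norm{v-u_n}+\frac1{n+\kappa}\norm{g_n(v)-f}.$$
After rearranging, the constant no longer depends on $n$:
\begin{equation}\label{est}
\kappa\norm{v-u_n}\le\norm{g_n(v)-f}\qquad\mbox{whenever }\ v+\G[f]=h.
\end{equation}

\smallskip
{\it Step 3. Existence.} Put
$$\omega_n(x)=\max\{|g_n(s)-g(s)|:\ -h_2(x)\le s\le h_1(x)\}.$$
Then $\omega_n\le F$ and $\omega_n\to0$ a.e., so $\norm{\omega_n}\to0$. By (\ref{approx}) we may take $v=u_m$ and $f=g_m(u_m)$ in (\ref{est}). Together with (\ref{order}), this gives
$$\kappa\norm{u_m-u_n}\le\norm{g_n(u_m)-g_m(u_m)}\le\norm{\omega_n}+\norm{\omega_m}.$$
Thus $u_n$ converges in $E$ to some $u$ with $-h_2\le u\le h_1$. Along a subsequence, $u_n\to u$ a.e. Then $g_n(u_n)\to g(u)$ a.e., and also in $E$ because $|g_n(u_n)|\le F$. In the limit, (\ref{approx}) becomes (\ref{abs}).

\smallskip
{\it Step 4. Uniqueness.} Let $v\in E$ be any solution of (\ref{abs}) with $g(v)\in E$. By (\ref{est}) and dominated convergence,
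$$\kappa\norm{v-u_n}\le\norm{g_n(v)-g(v)}\to0.$$
Hence $v=u$.

\smallskip
{\it Step 5. Monotonicity.} Let $T_n'$ and $u_n'$ correspond to $h'$. Then $T_n'u_n-u_n=(I-nR_n)(h'-h)\ge0$. The iterates of $T_n'$ starting at $u_n$ therefore increase, and they converge to $u_n'$. So $u_n\le u_n'$, and $u\le u'$ follows. \hfill$\Box$

\medskip
Condition (\ref{sub}) is needed only to check that $F$ is integrable. The weak type bound (\ref{tail}) below is known \cite{CH,NV}; we derive it directly by the classical splitting of a Riesz kernel.

\begin{lemma}\label{int}
Let $g$ be continuous and nondecreasing and satisfy (\ref{sub}), and put $\tilde g(s)=g(s)-g(-s)$. Let $\mu$ be a nonzero bounded positive measure on $\partial\Omega$, and let
$$H(x)=\int_{\partial\Omega}|x-z|^{\alpha-N}\,d\mu(z).$$
Then $\tilde g(H)\in L^1(\Omega,\rho^\alpha dx)$.
\end{lemma}
{\bf Proof.} Write $p=\frac{N+\alpha}{N-\alpha}$. Given $\lambda>0$, define $r$ by $\mu(\partial\Omega)r^{\alpha-N}=\lambda$. The points $z$ with $|x-z|\ge r$ contribute at most $\lambda$ to $H(x)$. So if $H(x)>2\lambda$, the remaining points contribute more than $\lambda$. Using $\rho(x)\le|x-z|$, we get
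\begin{equation}\label{tail}
\int_{\{H>2\lambda\}}\rho^\alpha\,dx\le\frac1\lambda\int_{\partial\Omega}\int_{B_r(z)}|x-z|^{2\alpha-N}\,dx\,d\mu(z)\le\frac{c\,r^{2\alpha}}{\lambda}\le c\lambda^{-p}.
\end{equation}
Split $\Omega$ into $\{H\le2\}$ and the sets $\{2^{j+1}<H\le2^{j+2}\}$, $j\ge0$. As $\tilde g$ is nonnegative and nondecreasing on $[0,\infty)$,
$$\int_\Omega\tilde g(H)\rho^\alpha\,dx\le c+c\sum_{j\ge0}\tilde g(2^{j+2})2^{-jp}\le c+c\int_4^\infty\tilde g(s)s^{-1-p}\,ds,$$
which is finite by (\ref{sub}). \hfill$\Box$

\medskip
\noindent{\bf Proof of Theorem \ref{main}.}
{\it Existence, uniqueness and order.} Put
$$g_0=g-g(0),\qquad h_1=k\K[\nu_+],\qquad h_2=k\K[\nu_-]+g(0)\eta.$$
By Lemma \ref{res}, $h_1,h_2\in\mathcal S$, and (\ref{IE}) is the equation $u+\G[g_0(u)]=h_1-h_2$. Fix $z_0\in\partial\Omega$. By (\ref{Kbound}), $h_1+h_2\le H$, where $H$ is as in Lemma \ref{int} with $\mu$ a large multiple of $|\nu|+\delta_{z_0}$. Hence
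$$0\le F=g_0(h_1)-g_0(-h_2)\le\tilde g(H)\in L^1(\Omega,\rho^\alpha dx)\subset E,$$
and Proposition \ref{key} applies to $g_0$. Its solution $u_\nu$ satisfies (\ref{bounds}) a.e. In particular, $u_\nu\in L^1(\Omega)$ and $|g(u_\nu)|\le g(0)+F\in L^1(\Omega,\rho^\alpha dx)$. By Proposition \ref{equiv}, $u_\nu$ is a weak solution.

Conversely, any weak solution $v$ solves (\ref{IE}) and has $v,g_0(v)\in E$, so $v=u_\nu$. If $\nu\le\nu'$, the corresponding data differ by $k\K[\nu'-\nu]\in\mathcal S$, and therefore $u_\nu\le u_{\nu'}$.

\smallskip
{\it Regularity.} By (\ref{bounds}), $u_\nu$ and $g(u_\nu)$ are locally bounded in $\Omega$. Taking $\xi\in C_c^\infty(\Omega)$ in (\ref{weak}) shows that $\Da u_\nu=-g(u_\nu)$ in $\mathcal D'(\Omega)$. By the first estimate in (F3), $u_\nu$ has a locally H\"older continuous representative. For this representative the inequalities in $(ii)$ hold at every point, since $h_1$ and $h_2$ are continuous in $\Omega$.

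If $g$ is locally $C^\beta$, then $g(u_\nu)$ is locally H\"older continuous as well. The second estimate in (F3) gives $u_\nu\in C^{2\alpha+\gamma}_{loc}(\Omega)$ for some $\gamma>0$, and the equation holds pointwise in $\Omega$. Finally, (\ref{bounds}) and (\ref{Kbound}) imply
$$|u_\nu(x)|\le c\rho^\alpha(x)\Big(1+\int_{\partial\Omega}|x-z|^{-N}\,d|\nu|(z)\Big).$$
The right-hand side tends to $0$ as $x$ approaches any point of $\partial\Omega\setminus{\rm supp}(\nu)$. This proves $(iii)$. \hfill$\Box$

\medskip
Only one limit, $n\to\infty$, is taken in the nonlinear problem, and $\nu$ stays fixed throughout. For this reason the intermediate exponent $\frac N{N-\alpha}$, which makes a second approximation necessary in \cite{CH}, does not appear.

\end{document}
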